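\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Corr}{Corr}
\newcommand{\E}{\mathrm{E}}
\newcommand{\BF}{\mathrm{BFWI}}
\newcommand{\WF}{\mathrm{WFWI}}

\title{A Short Proof of the Firm Link:\\ Overall and Between-Firm Inequality\\ in the Gola--Zhao Sorting Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the main theorem of \citet{GZ}: in their sorting model, unless skills are very dispersed, a change in any one primitive moves overall wage inequality and its between-firm share in the same direction. The proof writes the firm wage premium in two ways. One contains no skill dispersion, and the other contains neither productivity dispersion nor the span-of-control cost. All the comparative statics but one then follow by inspection, and the last takes one logarithmic derivative. I also show that the resulting bound on skill dispersion is sharp, and that the theorem's non-monotonicity clause for the span-of-control cost holds for some productivity distributions but not for all.
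\end{abstract}

\section{Introduction}

Much of the growth of wage inequality in rich countries has taken place between firms \citep{Song,TD}. \citet{GZ}, henceforth GZ, explain this with a competitive sorting model that has four primitives of interest: the dispersion of skill $\sigma_x$, the dispersion of firm productivity $\sigma_\theta$, an amenity cost $c_a$ and a span-of-control cost $c_l$. Their main theorem (their Proposition 2) signs the effect of each primitive on wage inequality. It implies that, for $\sigma_x<0.99$, a change in one primitive raises the variance of log wages exactly when it raises the between-firm share of that variance.

The difficulty lies in the wage premia that productive firms pay. A change that improves the distribution of jobs also strengthens sorting, but it can flatten these premia, and so the two forces have to be compared.

In this paper, I prove the theorem from the primitives by a shorter route. Let $\sigma$ be the equilibrium standard deviation of jobs, and let $z$ measure how steeply the premium rises with squared productivity. Then
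\[
\frac{\text{Between-firm wage inequality}}{\text{Within-firm wage inequality}}=(1+z)^2\,\frac{(\sigma^2-1)^2}{2\sigma^2-1}.
\]
The key observation is that market clearing equates two expressions for $z$:
\[
\frac{\sigma}{c_a(\sigma-\sigma_x)}\;=\;z\;=\;\frac1{c_a}+\frac{c_l}{1+c_a}\left(\frac1{\sigma_\theta^2}-\frac1{\sigma^2-1}\right).
\]
The right-hand expression does not contain $\sigma_x$, rises with $\sigma$ and falls with $c_a$. This settles the effects of $\sigma_x$ and $c_a$ together. The left-hand expression contains neither $\sigma_\theta$ nor $c_l$, so the effects of these two are read off functions of the single variable $\sigma$.

Section \ref{sec:lit} compares the argument with earlier work. Sections \ref{sec:model} and \ref{sec:solve} state and solve the model. Section \ref{sec:ineq} gives the results, Section \ref{sec:conc} concludes, and Appendix \ref{app} completes the proofs.

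\section{Related Literature}\label{sec:lit}

\paragraph{The Original Proof}
The model, its closed-form equilibrium and the theorem are due to GZ, and theirs is the only earlier proof I know of. They sign the responses of $\sigma$ by differentiating an inverse function. They reach the variance decomposition through worker--firm correlations and an identity of \citet{BS}. They then treat $c_a$ and $\sigma_x$ by separate arguments, the latter with a second implicit function. For $\sigma_\theta$ and $c_l$ they differentiate two auxiliary functions in different variables, and they obtain non-monotonicity from turning points and limits of derivatives.

Here there is no implicit differentiation, and the variances come straight from the wage equation. One identity replaces the arguments for $c_a$ and $\sigma_x$, a factorisation replaces the first auxiliary derivative, and non-monotonicity follows from the limits of a single function at the two ends of an interval.

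I assume none of GZ's results, but I keep several of their ideas: the Gaussian guess, the solution of the firm's problem, and the separation of an amenity term in part (ii) of Proposition \ref{prop:wage}. Their argument for $c_a$ also substitutes market clearing into the premium, in a form that still contains $\sigma_x$. The constant $25\sqrt5/56$ used below appears in their appendix, without derivation, before being rounded down to $0.99$.

\paragraph{Theoretical Sorting Models}
GZ combine the task hierarchies of \citet{CL} with the endogenous firm size of \citet{EK}. Appendix \ref{app:unique} is the standard assortative matching argument of \citet{Becker} and \citet{Sattinger}. More recently, \citet{GT} solve a related model with exponentially distributed types, and \citet{KW} study many-to-one matching with peer effects. These are different economies from the one considered here.

\section{Model}\label{sec:model}

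The parameters $\sigma_x,\sigma_\theta,c_a,c_l$ and $A$ are all positive.

\paragraph{Workers}
A unit mass of workers has skills $x\sim N(0,\sigma_x^2)$.\footnote{GZ call $\sigma_x$ and $\sigma_\theta$ variances, but their equilibrium conditions treat them as standard deviations, as I do.} A wage $w$, effort $e$ and amenity level $a$ give utility $wa/e$. Skill $x$ commands the market utility $u(x)$, where $u$ is positive and continuous. Its wage is therefore $u(x)e/a$.

\paragraph{Firms}
A unit mass of firms has productivities $\theta\sim N(0,\sigma_\theta^2)$. Each firm spreads its workforce over tasks $t$ according to the standard normal distribution $\Phi$. Task $t$ at firm $\theta$ is the \emph{job} $h=\theta+t$, and a worker who holds it produces $A\sqrt{e\exp(xh)}$. The firm picks its size $L\ge0$, an amenity level $a>0$, and a skill $m(t)$ and effort $e(t)\ge0$ for each task,\footnote{GZ index effort by skill. The assignment found below is one-to-one, so the two descriptions agree.} to maximise
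\begin{equation}\label{eq:profit}
L\int\left[A\sqrt{e(t)\exp\big(m(t)h\big)}-\frac{u(m(t))\,e(t)}{a}\right]\mathrm d\Phi(t)
-\frac{L}{c_a}\left(\frac{c_a a}{1+c_a}\right)^{1+c_a}-L^{1+c_l}.
\end{equation}

\begin{defi}[Normal Equilibrium]
An \emph{equilibrium} consists of a schedule $u$ and, for each firm, a plan that attains a finite maximum of \eqref{eq:profit}, such that total employment is one and the skills hired are distributed as $N(0,\sigma_x^2)$. It is \emph{normal} if the jobs that workers hold are normally distributed with mean zero.
\end{defi}

GZ's theorem concerns the normal equilibrium. Let $W$ be the wage of a randomly drawn worker and $\theta$ the productivity of that worker's employer. Overall wage inequality, $\Var(\ln W)$, is the sum of its within- and between-firm components
\[
\WF=\E\big[\Var(\ln W\mid\theta)\big],\qquad \BF=\Var\big(\E[\ln W\mid\theta]\big).
\]
The \emph{between-firm share} is $\BF/\Var(\ln W)$. Welfare inequality and its components are defined in the same way, with utility in place of the wage.

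\section{Solving the Model}\label{sec:solve}

Consider the schedules $u(x)=u_0\exp\big(x^2/(2k)\big)$ with $u_0,k>0$. Appendix \ref{app:unique} checks that no other schedule can arise in a normal equilibrium.

\paragraph{Effort and Assignment}
The integrand in \eqref{eq:profit} is a concave quadratic in $\sqrt e$. For any $u$, its maximum over effort and the wage paid at that effort are both equal to
\begin{equation}\label{eq:w}
w=\frac{aA^2\exp(xh)}{4u(x)}.
\end{equation}
Since $xh-x^2/(2k)=kh^2/2-(x-kh)^2/(2k)$, every firm fills job $h$ with skill $x=kh$ and pays $w=aA^2\exp(kh^2/2)/(4u_0)$.

\paragraph{Amenities and Size}
Averaging over tasks, output net of wages is $aG(\theta)$ per worker, where
\[
G(\theta)=\frac{A^2}{4u_0}\int \exp\left(\frac{k(\theta+t)^2}{2}\right)\mathrm d\Phi(t)
=\frac{A^2}{4u_0\sqrt{1-k}}\exp\left(\frac{k\theta^2}{2(1-k)}\right).
\]
This requires $k<1$, as otherwise the integral diverges and profit is unbounded. Profit is strictly concave in $a$, and at the best $a$ it equals $LG^{1+1/c_a}-L^{1+c_l}$, which is strictly concave in $L$. The maximisers are
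\begin{equation}\label{eq:aL}
a=\left(1+\frac1{c_a}\right)G^{1/c_a},\qquad L=(1+c_l)^{-1/c_l}\,G^{\alpha},\qquad\text{where }\alpha=\frac{1+c_a}{c_ac_l}.
\end{equation}

\paragraph{Market Clearing}
By \eqref{eq:aL}, the density of employment over $\theta$ is proportional to
\[
u_0^{-\alpha}\exp\left(-\frac{\theta^2}{2}\left[\frac1{\sigma_\theta^2}-\frac{\alpha k}{1-k}\right]\right).
\]
Employment is finite exactly when the square bracket is positive, and then a unique $u_0$ makes it equal to one. Write the bracket as $1/(\sigma^2-1)$ with $\sigma>1$. Across workers, $\theta\sim N(0,\sigma^2-1)$ and $t\sim N(0,1)$ are independent. Hence jobs are $N(0,\sigma^2)$ and the skills hired are $N(0,k^2\sigma^2)$. The market clears if and only if $k=\sigma_x/\sigma$, that is,
\begin{equation}\label{eq:E}
\frac1{\sigma^2-1}+\frac{\alpha\sigma_x}{\sigma-\sigma_x}=\frac1{\sigma_\theta^2},\qquad \sigma>\max\{1,\sigma_x\}.
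\end{equation}
On this interval the left-hand side falls strictly from $\infty$ to $0$. There is therefore exactly one normal equilibrium, up to choices on null sets.

\section{Jobs, Premia and Inequality}\label{sec:ineq}

Throughout, `increase' and `decrease' are meant strictly, and one primitive changes at a time.

\subsection{Supply of Quality Jobs}

Call a rise in $\sigma_x$ or $\sigma_\theta$, or a fall in $c_a$ or $c_l$, a \emph{job-improving change}. Each of these raises the left-hand side of \eqref{eq:E}, wherever it remains defined, or lowers the right-hand side. Hence each raises $\sigma$, which GZ call the supply of quality jobs.

\subsection{The Firm Premium}

By \eqref{eq:w} and \eqref{eq:aL},
\begin{equation}\label{eq:logw}
\ln W=\text{constant}+\frac k2\left[(\theta+t)^2+z\theta^2\right],\qquad
z=\frac1{c_a(1-k)}=\frac{\sigma}{c_a(\sigma-\sigma_x)}.
\end{equation}
The term $z\theta^2$ is the firm premium. Now write $c_az=1+\sigma_x/(\sigma-\sigma_x)$ and use \eqref{eq:E} to replace the fraction. This eliminates $\sigma_x$:
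\begin{equation}\label{eq:key}
z=\frac1{c_a}+\frac{c_l}{1+c_a}\left(\frac1{\sigma_\theta^2}-\frac1{\sigma^2-1}\right),
\end{equation}
where the term in parentheses is positive by \eqref{eq:E}.

Given $\theta$, the square bracket in \eqref{eq:logw} has mean $1+(1+z)\theta^2$ and variance $2+4\theta^2$. Since $\E\theta^2=\sigma^2-1$ and $\Var(\theta^2)=2(\sigma^2-1)^2$,
\begin{equation}\label{eq:WB}
\WF=\sigma_x^2\left(1-\frac1{2\sigma^2}\right),\qquad
\BF=\frac{\sigma_x^2}{2}\,(1+z)^2\left(\sigma-\frac1\sigma\right)^2.
\end{equation}
In particular, every job-improving change raises $\WF$. Next, put
\begin{equation}\label{eq:R}
R=\sqrt{\frac{\BF}{\WF}}=(1+z)\,g(\sigma),\qquad g(\sigma)=\frac{\sigma^2-1}{\sqrt{2\sigma^2-1}}.
\end{equation}
For $\sigma>1$ the function $g$ is positive, increasing and unbounded, because $2g=q-1/q$ with $q=\sqrt{2\sigma^2-1}$. The three outcomes of interest are
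\begin{equation}\label{eq:three}
\Var(\ln W)=(1+R^2)\,\WF,\qquad \BF=R^2\,\WF,\qquad \frac{\BF}{\Var(\ln W)}=\frac{R^2}{1+R^2}.
\end{equation}
Thus \emph{a job-improving change that raises $R$ raises all three.}

\subsection{Welfare Inequality}

Log utility is $\ln u_0+k(\theta+t)^2/2$, which is \eqref{eq:logw} without the premium. So \eqref{eq:WB}--\eqref{eq:three} describe welfare once $z$ is replaced by $0$, and then $R=g(\sigma)$. Sorting, measured by $\Corr(x,\theta)^2$, equals $1-1/\sigma^2$. This proves GZ's first proposition.

\begin{prop}
Each job-improving change raises $\sigma$, sorting, overall, within- and between-firm welfare inequality, and the between-firm share of welfare inequality.
\end{prop}

\subsection{Wage Inequality}

The main theorem follows. Let $\bar\sigma=25\sqrt5/56=0.9982\ldots$

\begin{prop}\label{prop:wage}
Consider the three outcomes $\Var(\ln W)$, $\BF$ and $\BF/\Var(\ln W)$.
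\begin{enumerate}
\item[(i)] All three increase in $\sigma_x$ and decrease in $c_a$.
\item[(ii)] If $\sigma_x\le1$, the first two increase in $\sigma_\theta$ and decrease in $c_l$. If $\sigma_x\le\bar\sigma$, so does the third.
\item[(iii)] If $\sigma_x>1$, none of the three is monotone in $\sigma_\theta$ or in $c_l$. More precisely, monotonicity in $\sigma_\theta$ fails for all $c_a$ and $c_l$, and monotonicity in $c_l$ fails for all $c_a$ and all $\sigma_\theta\le\sqrt{\sigma_x^2-1}$.
\end{enumerate}
In particular, within the region $\sigma_x\le\bar\sigma$, a change in any one of the four primitives raises overall wage inequality if and only if it raises the between-firm share.
\end{prop}

The proof is in Appendix \ref{app:wage}. Part (ii) contains GZ's ranges $\sigma_x<1$ and $\sigma_x<0.99$. The bound $\bar\sigma$ cannot be raised: for every $\sigma_x\in(\bar\sigma,1]$ there are economies in which overall inequality rises while the between-firm share falls (Appendix \ref{app:limits}).

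GZ state the $c_l$ clause of part (iii) without specifying $\sigma_\theta$. Their proof uses the limit $\sigma\to\sigma_x$ as $c_l\to\infty$. By \eqref{eq:E} the limit is in general $\max\{\sigma_x,\sqrt{1+\sigma_\theta^2}\}$, so their argument applies exactly on the range given in (iii). The clause is false if it is read as a claim about every $\sigma_\theta$: when $\sigma_\theta\ge2\sigma_x$, all three outcomes decrease in $c_l$ (Appendix \ref{app:limits}).

Finally, the condition $\sigma_x\le\bar\sigma$ can be checked against data. By \eqref{eq:WB}, $\sigma_x^2<2\,\WF$, so it holds whenever $\WF\le0.498$. The largest value that GZ report for Norway is $0.144$.\footnote{GZ quote a threshold of about $0.7$. That figure is valid for $\sqrt{\WF}$, but Appendix \ref{app:limits} gives an economy with $\WF=0.6$ in which the link fails.}

\section{Concluding Remarks}\label{sec:conc}

The two expressions for $z$ explain why the theorem divides the primitives as it does. More dispersed skills and cheaper amenities improve jobs and steepen the premium, so the two forces agree and no restriction is needed. More dispersed productivity and a lower span-of-control cost improve jobs but flatten the premium. The first force always prevails when $\sigma_x\le\bar\sigma$, and above that value it need not.

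\appendix
\section{Omitted Proofs and Derivations}\label{app}

\subsection{Proof of Proposition \ref{prop:wage}}\label{app:wage}

(i) A rise in $\sigma_x$ or a fall in $c_a$ raises $\sigma$. It therefore raises $z$ by \eqref{eq:key}, and $R$ by \eqref{eq:R}. Now apply \eqref{eq:three}.

\medskip\noindent
For the other two parts, fix $\sigma_x$ and $c_a$. By \eqref{eq:logw} and \eqref{eq:WB}, the outcomes are then functions of $\sigma$ alone, and $\sigma$ increases in $\sigma_\theta$ and decreases in $c_l$.

\medskip\noindent
(ii) By \eqref{eq:WB},
\[
\frac{\sqrt{2\,\BF}}{\sigma_x}=\sigma-\frac1\sigma+\frac{\sigma+1}{c_a}\cdot\frac{\sigma-1}{\sigma-\sigma_x}.
\]
If $\sigma_x\le1$, the last fraction is positive and non-decreasing in $\sigma$. So $\BF$ increases in $\sigma$, and hence so does $\Var(\ln W)=\BF+\WF$.

For the share, since $R=g+zg$, it is enough that $zg$ increases in $\sigma$. With $P(y)=4y-3y^3+y^5$,
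\begin{equation}\label{eq:D}
\frac{\mathrm d\ln(zg)}{\mathrm d\sigma}
=\frac{2\sigma^3}{(\sigma^2-1)(2\sigma^2-1)}-\frac{\sigma_x}{\sigma(\sigma-\sigma_x)}
=\frac{\sigma^4\,\big[2-\sigma_xP(1/\sigma)\big]}{(\sigma^2-1)(2\sigma^2-1)(\sigma-\sigma_x)}.
\end{equation}
As $P'(y)=(1-y^2)(4-5y^2)$, the unique maximum of $P$ on $(0,1)$ is $P(2/\sqrt5)=2/\bar\sigma$. If $\sigma_x\le\bar\sigma$, then \eqref{eq:D} is positive except at one point at most, as required.

\medskip\noindent
(iii) Let $\sigma_x>1$. Every $\sigma>\sigma_x$ solves \eqref{eq:E} for some $\sigma_\theta$. If instead $\sigma_\theta^2\le\sigma_x^2-1$ is fixed, every such $\sigma$ solves \eqref{eq:E} for some $c_l$, because $1/(\sigma^2-1)<1/\sigma_\theta^2$. In either case the varying primitive moves $\sigma$ monotonically through the whole of $(\sigma_x,\infty)$.

At the left end of this interval $z\to\infty$ and $g\to g(\sigma_x)>0$. At the right end $g\to\infty$. So $R\to\infty$ at both ends. Since $\WF>\sigma_x^2/2$, it follows from \eqref{eq:three} that $\Var(\ln W)$ and $\BF$ tend to $\infty$ at both ends. The share, which is always below $1$, tends to $1$ at both ends. Hence none of them is monotone. \qed

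\subsection{The Form of the Utility Schedule}\label{app:unique}

Take any normal equilibrium, let $\sigma^2$ be its variance of jobs, and put $k=\sigma_x/\sigma$. By \eqref{eq:w}, almost every worker's pair $(h,x)$ lies in the closed set $\Gamma$ of pairs for which $x$ maximises $xh-\ln u(x)$. Any two points $(h,x)$ and $(h',x')$ of $\Gamma$ satisfy
\[
h\,(x'-x)\le\ln u(x')-\ln u(x)\le h'\,(x'-x).
\]
Thus $(h'-h)(x'-x)\ge0$, so skills and jobs are matched quantile by quantile, and $x=kh$ almost surely. Being closed, $\Gamma$ contains this entire line. Dividing the displayed inequalities by $x'-x$ and letting $x'\to x$ along the line gives $(\ln u)'(x)=x/k$. Hence $u(x)=u(0)\exp\big(x^2/(2k)\big)$. \qed

\subsection{Limits of the Result}\label{app:limits}

This subsection is not needed for Proposition \ref{prop:wage}.

\paragraph{The Bound on Skill Dispersion}
Let $\bar\sigma<\sigma_x\le1$ and $\sigma=\sqrt5/2$. By \eqref{eq:D}, $(zg)'<0$ at this point. As $zg$ is proportional to $1/c_a$, we have $R'=g'+(zg)'<0$ for small $c_a$. Fix such a $c_a$ and any $c_l$, and choose $\sigma_\theta$ to satisfy \eqref{eq:E}. A small rise in $\sigma_\theta$ then lowers the between-firm share, while it raises $\Var(\ln W)$ by part (ii). For $\sigma_x=1$ this economy has $\WF=0.6$.

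\paragraph{The Span-of-Control Cost}
Let $\sigma_\theta\ge2\sigma_x$. By \eqref{eq:E}, $\sigma>\sigma_\theta\ge2\sigma_x$ for every $c_l$. Since $P(y)<4y$ on $(0,1)$, we get $\sigma_xP(1/\sigma)<4\sigma_x/\sigma<2$. So \eqref{eq:D} is positive at every attainable $\sigma$, and all three outcomes decrease in $c_l$, even when $\sigma_x>1$.

\end{document}
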